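\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\theoremstyle{definition}
\newtheorem*{qst}{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rad}{rad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ks}{\mathrm{ks}}
\newcommand{\Ot}{\widetilde{\Omega}}

\begin{document}

\title{On the classification of $2$-connected $8$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify all closed $2$-connected $8$-manifolds up to homotopy equivalence, homeomorphism and diffeomorphism, with no restriction on homology or characteristic classes. We also determine which values of the invariants occur, and which of the manifolds absorb the exotic $8$-sphere.
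\end{abstract}

\section{Introduction}\label{sec:1}

Wang \cite{W18} proved that the $1$-connected $8$-manifolds with the homology of $S^3\times S^5$ fall into three homeomorphism classes and four diffeomorphism classes. We remove the restriction on $H_3$ and $H_4$, and answer the following.

\begin{qst}
What are the closed $2$-connected $8$-manifolds?
\end{qst}

Several other cases are known. Wall \cite{Wa62} classified the smooth $3$-connected ones up to connected sum with the exotic sphere $\Sigma^8$. The effect of $\Sigma^8$ on these was determined by Crowley--Nagy and Senger--Zhang, see \cite{Na,SZ}. Ishimoto \cite{Ish} studied the smooth case with torsion-free homology, again modulo $\Sigma^8$. Fang and Pan \cite{FP} classified the stably parallelizable manifolds up to homeomorphism, using a quadratic function on $H^3(M;\Z_4)$. Wang \cite{W24} found the homotopy types of the Poincar\'e complexes with torsion-free homology, $H_4=0$ and $Sq^2=0$.

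Throughout, manifolds are compact and oriented unless stated otherwise, and equivalences preserve orientation. For an abelian group $A$, put $A_n^*=\Hom(A,\Z_n)$, and let $\beta:A_n^*\to\Ext(A,\Z)$ be the Bockstein. We write $i:\Z_2\to\Z_4$ for the inclusion and $\rho$ for reduction mod $2$. We omit $\rho$ where the context forces it.

A \emph{system} $\I=(A,H,\lambda,p,b,\kappa,Q)$ consists of the following data.
\begin{enumerate}[(a)]
\item Finitely generated abelian groups $A$ and $H$, with an identification of the torsion subgroup $TH$ with $\Ext(A,\Z)$.
\item A unimodular symmetric form $\lambda$ on $H/TH$, and an element $p\in H$ with $\lambda(u,u)\equiv\lambda(p,u)\bmod 2$ for all $u\in H$.
\item A symmetric bilinear form $b:A_2^*\times A_2^*\to\Z_2$, possibly singular.
\item Either an element $\kappa\in H/2H$ (\emph{first kind}), or a pair $\kappa=(k,m)$, where $k:H\to\Z_2$ is a homomorphism that is nonzero on $TH$, and $m\in\Z_4$ satisfies $\rho m=k(p)$ (\emph{second kind}).
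\item A set $Q$, which is empty if $p\notin 2H$. If $p\in2H$, consider the pairs $(h,q)$ with $h\in H$, $2h=p$, and $q:A_4^*\to\Z_2$ satisfying
\begin{equation}\label{eq:q}
q(x+x')=q(x)+q(x')+b(x,x'),\qquad q(iy)=b(y,y)\quad(y\in A_2^*).
\end{equation}
Then $Q$ is one orbit of the action $y\cdot(h,q)=(h+\beta y,\,q+b(y,\cdot))$ of $A_2^*$ on these pairs.
\end{enumerate}
Suppose $\kappa=0$. If $p\in4H$, a \emph{marking} of $\I$ is one orbit of the triples $(z,q,\varepsilon)$ with $(2z,q)\in Q$ and $\varepsilon\in\Z_2$, under the action
\begin{equation}\label{eq:mark}
x\cdot(z,q,\varepsilon)=(z+\beta x,\ q+b(x,\cdot),\ \varepsilon+q(x)),\qquad x\in A_4^*.
\end{equation}
If $p\notin4H$, the marking is empty. An isomorphism of (marked) systems is a pair of isomorphisms $A\to A'$, $H\to H'$ preserving all the data.

For $u\in H$, define the system $\I^u$ by replacing $p$ with $p+12u$, each $(h,q)$ with $(h+6u,q)$, and $\kappa$ with
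\[
\kappa+\rho u\qquad\text{or}\qquad\big(k+\lambda(u,\cdot),\ m+\lambda(u,u)+2k(u)\big),
\]
according to its kind.

A closed $2$-connected topological $8$-manifold $M$ has a system $\I(M)$. Here $A=H_3(M)$, so that $A_n^*=H^3(M;\Z_n)$. Further $H=H^4(M)$, $\lambda$ is the cup product form, $p=p_1/2$ is the spin characteristic class, and $b(x,y)=\langle xSq^2y,[M]\rangle$. If the Kirby--Siebenmann class $\ks$ is the reduction of an integral class, then $\kappa=\ks$. Otherwise $k(u)=\langle u\,\ks,[M]\rangle$ and $m=\langle\mathfrak P(\ks),[M]\rangle$, where $\mathfrak P$ is the Pontryagin square. The set $Q$, and a marking when $M$ is smooth, are constructed in Section \ref{sec:3}.

\begin{thm}\label{thm:main}
Let $M,M'$ be closed $2$-connected topological $8$-manifolds.
\begin{enumerate}
\item An isomorphism $(A,H)\to(A',H')$ is induced by a homotopy equivalence $M\to M'$ if and only if it carries $\I(M)^u$ to $\I(M')$ for some $u\in H$.
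\item The map $M\mapsto\I(M)$ is a bijection from homeomorphism classes to isomorphism classes of systems. Every isomorphism $\I(M)\to\I(M')$ is induced by a homeomorphism, which can be chosen PL if $M$ and $M'$ are PL.
\item Diffeomorphism classes of closed smooth $2$-connected $8$-manifolds correspond bijectively to isomorphism classes of marked systems with $\kappa=0$ and $\lambda(p,p)\equiv\sign\lambda\bmod224$. Every isomorphism of marked systems is induced by a diffeomorphism.
\end{enumerate}
\end{thm}

In particular, the inertia groups are determined.

\begin{cor}\label{cor:inertia}
Let $M$ be a closed smooth $2$-connected $8$-manifold.
\begin{enumerate}
\item If $p\notin4H$, then $M\#\Sigma^8\cong M$.
\item If $p\in4H$, choose $(2z,q)\in Q$. Then $M\#\Sigma^8\cong M$ if and only if some automorphism of $(A,H,\lambda,b)$ carries $(z,q)$ to $(z+\beta x,q+b(x,\cdot))$ for an $x\in A_4^*$ with $q(x)=1$.
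\item If $A$ has no $2$-torsion, then $M\#\Sigma^8\not\cong M$ if and only if $p\in4H$ and $q(x)=0$ for all $x\in A_4^*$ with $b(x,\cdot)=0$.
\end{enumerate}
\end{cor}

The function $q$ is a version of the function of Fang and Pan, built in the manner of Brown \cite{Br}. It turns out to be needed exactly when $w_4(M)=0$. Indexing refinements by the halves of $p$ is suggested by Crowley and Nordstr\"om's classification in dimension $7$ \cite{CN}. The strategy of turning a bordism into an $h$-cobordism is that of Kreck \cite{Kr}.

Section \ref{sec:2} collects the cited results and some bordism calculations. Section \ref{sec:3} constructs the remaining invariants. Theorem \ref{thm:main} is proved in Sections \ref{sec:4} and \ref{sec:5}. Section \ref{sec:6} gives examples, among them the lists of manifolds in \cite{W18}.

\section{Preliminaries}\label{sec:2}

We use transversality, surgery, smoothing theory and the $h$-cobordism theorem in the smooth, PL and topological categories \cite{KS,MM}.

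For $C=O,PL,TOP,G$, let $B^C$ be the $3$-connected cover of $BC$. Then $\pi_5B^C=\pi_6B^C=0$, and
\[
p:\pi_4B^O=\pi_4B^{PL}\cong\Z,\quad (p,\ks):\pi_4B^{TOP}\cong\Z\oplus\Z_2,\quad \pi_4B^G\cong\Z_{24}.
\]
The map $\pi_4B^O\to\pi_4B^G$ is onto, and a generator of $\pi_4(G/TOP)$ maps to $(12,1)$. Hence $w_4=\rho p$ on $B^{TOP}$, and $(0,1)$ maps to $12\in\Z_{24}$. We choose the sign of the universal class $p$ so that the normal bundle of a spin manifold $M$ pulls it back to $p_M$.

For $n=0,2,4$ and $C\ne G$, let $B_n^C$ be the fibre of $p:B^C\to K(\Z_n,4)$, where $\Z_0=\Z$. Let $B_2^G$ be the fibre of $w_4$ on $B^G$. An \emph{$n$-structure} on a spin manifold is a lift of its normal bundle to $B_n^C$.

Fix a universal cocycle $P$ representing $p$. For $n=2,4$, an $n$-structure $s$ is given by an integral cochain $e$ with $P+\delta e\equiv0\bmod n$. It determines a class $z_s=[(P+\delta e)/n]$ with $nz_s=p$. The group $H^3(M;\Z_n)$ acts transitively on the $n$-structures, and $z_{s+x}=z_s+\beta x$. Given a cocycle $\hat z$ representing $z_s$, we can choose $e$ so that $P+\delta e=n\hat z$.

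We shall need a relative version. Let $\hat t$ be a $4$-cocycle on a spin manifold $W$, and let $e$ be a cochain on $\partial W$ with $P+\delta e=\hat t$ there. Extend $e$ arbitrarily over $W$ and put
\begin{equation}\label{eq:o}
o=[P+\delta e-\hat t\,]\in H^4(W,\partial W).
\end{equation}
This class vanishes if and only if $e$ extends to a solution on $W$. Every preimage of $p_W-[\hat t\,]$ in $H^4(W,\partial W)$ arises from some $e$. If $\hat t=2\hat h$, then $e$ defines a $2$-structure on $\partial W$, and $\rho o$ is the obstruction to extending it over $W$.

\begin{thm}[{\cite{Wa66}; for TOP, \cite[Theorem 5]{Pe75} and \cite{Pe77}}]\label{thm:emb}
Let $X$ be a simply connected finite $r$-complex and $W$ a $d$-manifold, with $d\ge6$ and $d-r\ge3$. Every $(2r-d+1)$-connected map $X\to W$ is homotopic to a homotopy equivalence onto a compact codimension $0$ submanifold of the interior of $W$ with simply connected boundary.
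\end{thm}

\begin{thm}[\cite{Wa62}]\label{thm:wall}
Every unimodular symmetric form with a characteristic element $p$ is realized by a closed $3$-connected PL $8$-manifold. Every isomorphism of these data is induced by a PL homeomorphism.
\end{thm}

This is Wall's classification of almost closed smooth manifolds, with the boundary coned off. Note that $PL/O$ is $6$-connected.

\begin{thm}\label{thm:input}
\begin{enumerate}
\item {\rm\cite[Theorem 3.5]{JU}} $\Ot_8^{Spin}(K(\Z,3))\cong\Z_2$. This group is generated by $SU(3)$ and detected by $xSq^2x$.
\item {\rm(Crowley--Nagy; \cite[Theorem 7.14]{SZ})} $\Sigma^8$ is nonzero in $\Omega_8(B_4^O)$.
\end{enumerate}
\end{thm}

Let $K=K(A,3)$, and write $K_n=K(\Z_n,3)$. Recall that $H_4(K)=0$ and $H_5(K)=A/2A$, with $\langle Sq^2x,a\rangle=x(a)$. Thus $H^4(K)=\Ext(A,\Z)$ and $H_4(K;\Lambda)=\Tor(A,\Lambda)$. For a $2$-connected space $W$ with $\pi_3W=A$, Whitehead's exact sequence shows that $\pi_4W\to H_4W$ is onto, and that
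\begin{equation}\label{eq:wh}
\pi_5(W)\to H_5(W)\to H_5(K)
\end{equation}
is exact.

We write $\Ot_8(B;X)=\pi_8(MB\wedge X)$, where $MB$ is the Thom spectrum. For $B=*$ this is $\pi_8^s(X)$.

\begin{lem}\label{lem:seq}
Let $B\to B'$ be one of the natural maps between the spaces $*$, $B_n^C$, $B^C$. Suppose it is injective on $\pi_4$, with cokernel $\Lambda$. For $2$-connected $X$ there is a natural exact sequence
\[
H_5(X;\Lambda)\xrightarrow{\partial}\Ot_8(B;X)\to\Ot_8(B';X)\to H_4(X;\Lambda).
\]
Let $W^9$ be a $B'$-manifold with a $B$-structure on its boundary, with primary obstruction $w\in H^4(W,\partial W;\Lambda)$, and let $f:W\to X$. Then the reduced class of $(\partial W,f)$ is $\partial f_*(w\cap[W])$. The last map in the sequence is likewise $[M,f]\mapsto f_*(w\cap[M])$.
\end{lem}

\begin{proof}
Since $B$ is $3$-connected, its $7$-skeleton is a suspension. So $MB/S^0$ and $\Sigma^\infty B$ have equivalent $7$-skeleta, and $\pi_j(MB/S^0)\cong\pi_jB$ for $j\le6$. The same holds for $B'$. Hence the only homotopy group of $MB'/MB$ below degree $7$ is $\pi_4=\Lambda$. The Thom class times the primary obstruction therefore gives isomorphisms $\pi_j((MB'/MB)\wedge X)\cong\widetilde H_{j-4}(X;\Lambda)$ for $j\le9$. Now use the exact sequence of the pair.
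\end{proof}

\begin{lem}\label{lem:point}
Let $B$ be $B_0^O$, $B_4^O$, $B^{PL}$ or $B^{TOP}$. A closed $B$-manifold $N^8$ whose signature, $p^2$ and $\mathfrak P(\ks)$ vanish is $B$-bordant to a homotopy sphere. In particular, the torsion subgroups of $\Omega_8(B_0^O)$ and $\Omega_8(B_4^O)$ are both $\Theta_8=\Z_2$.
\end{lem}

\begin{proof}
Make $N\to B$ $4$-connected by surgery. We first find $v\in H^4(N)$ with $\rho v=\ks$ and $pv=v^2=0$. Only the topological case needs an argument. There $(p,\ks):H_4(N)\to\Z\oplus\Z_2$ is onto. Any lift $v$ of $\ks$ has $v^2\equiv0\bmod4$, so $pv$ is even, and we can arrange $pv=0$. Adding $2w$ with $pw=0$ and $vw$ odd changes $v^2$ by $4$ mod $8$, since $w^2$ is even. So we may assume $8\mid v^2$. Now replace $N$ by $N\#(S^4\times S^4)$, with new hyperbolic basis $e_1,e_2$, and replace $v$ by $v+2e_1-(v^2/4)e_2$.

The form is hyperbolic over $\Q$, so $p$ and $v$ lie in a Lagrangian summand. Both $p$ and $\ks$ vanish on its Poincar\'e dual. A basis of the dual is thus represented by disjoint copies of $S^4\times D^4$, and surgery on them gives a homotopy sphere. The $B$-structure extends over the trace, which has only $5$-handles. The last assertion follows using Theorem \ref{thm:input}(2).
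\end{proof}

On a closed spin $8$-manifold, $xSq^2y+ySq^2x=Sq^2(xy)+Sq^1(xSq^1y)=0$ for mod $2$ classes of degree $3$. So $b$ is symmetric.

\begin{lem}\label{lem:spin}
\begin{enumerate}
\item For $n=0,4$, the group $\pi_8^s(K_n\wedge K_n)$ is $\Z_2$, detected by $x\times Sq^2y$.
\item If $L$ is free of finite rank and $L\to A$ is onto, then $\pi_8^s(K(L,3))\to\pi_8^s(K)$ is onto.
\item The invariant $b$ is an isomorphism from $\Ot_8(B^O;K)=\Ot_8(B^{PL};K)$ to the group of symmetric bilinear forms on $A_2^*$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By stability the group is $\pi_2(H\Z_n\wedge H\Z_n)=H_5(K_n;\Z_n)$.

(2) For a $2$-connected spectrum $E$, the fibre of $\Sigma^\infty\Omega^\infty E\to E$ agrees naturally with the extended square $D_2E$ on homotopy groups of degree at most $8$. Indeed, the next layer of the Goodwillie tower is the $8$-connected spectrum $D_3E$, see \cite{AK}. Thus $\pi_8^s(K)=\pi_8D_2(\Sigma^3HA)$.

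Let $R$ be the kernel of $L\to A$. The cofibre sequence $\Sigma^3HL\to\Sigma^3HA\to\Sigma^4HR$ gives a cofibre sequence
\[
\Sigma^7HL\wedge HR\to D_2(\Sigma^3HA)/D_2(\Sigma^3HL)\to D_2(\Sigma^4HR).
\]
On the left $\pi_8=0$, and on the right $\pi_8=\mathrm{Sym}^2R$ is free. So $\pi_8$ of the middle term is torsion-free. But $\pi_8^s(K)$ is finite, as $H_8(K;\Q)=0$. It therefore maps to zero in the middle term, which proves (2).

(3) For free $A$, split the product of copies of $K_0$ stably. By Theorem \ref{thm:input}(1), the factors give the diagonal entries of $b$. By (1) and Lemma \ref{lem:seq}, the double smash products give the other entries. Higher smash products are $8$-connected.

In general $\pi_8^s(K)\to\Ot_8(B^O;K)$ is onto by Lemma \ref{lem:seq}. By (2), the latter group is then a quotient of $\Ot_8(B^O;K(L,3))$, and so is a $2$-group. We may therefore discard the odd torsion of $A$ and choose $L$ with $L/2L\cong A/2A$. The isomorphism $b$ for $L$ factors through the quotient, and the claim follows. Lemma \ref{lem:seq} also identifies the smooth and PL groups.
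\end{proof}

\section{The quadratic refinements}\label{sec:3}

Let $X=K_0$ or $K_4$, and apply Lemma \ref{lem:seq} to $*\to B^O$. Let $\omega\in\pi_8^s(X)$ be the image of the generator of $H_5(X)=\Z_2$. By Lemma \ref{lem:spin}, the kernel of $b$ on $\pi_8^s(X)$ is $\{0,\omega\}$.

The boundary map for $*\to B_n^C$ factors through the map $H_5(X;\pi_4B_n^C)\to H_5(X;\pi_4B^G)$. This map is zero, since $\pi_4B_n^C$ maps into $2\Z_{24}$. So there are exact sequences
\begin{equation}\label{eq:ses}
0\to\pi_8^s(K_4)\to\Ot_8(B_n^C;K_4)\to\Tor(\Z_4,\pi_4B_n^C).
\end{equation}
In particular $\pi_8^s(K_4)=\Ot_8(B_4^O;K_4)$. This group is finite, so by Lemma \ref{lem:point} we can define a homomorphism
\[
\phi:\pi_8^s(K_4)\to\Theta_8=\Z_2,\qquad[M,s,x]\mapsto[M,s+x]-[M,s]\in\Omega_8(B_4^O).
\]

\begin{lem}\label{lem:omega}
$\phi(\omega)=1$.
\end{lem}

\begin{proof}
Extend a generator of $\pi_3(Spin)$ to $\gamma:S^3\cup_\eta e^5\to Spin$. Reframing by $\gamma$ defines a stable map $J:S^3\cup_\eta e^5\to S^0$ that extends a generator $\nu$ of $\pi_3^s$. This reframing changes the underlying $4$-structure by a generator $x$ of $H^3(S^3\cup_\eta e^5;\Z_4)$.

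Since $\eta\nu=0$, there is a class $\tilde\nu\in\pi_8^s(S^3\cup_\eta e^5)$ that projects to $\nu$ on the top cell. Then $J\tilde\nu\in\langle\nu,\eta,\nu\rangle=\{\bar\nu\}$ by \cite[Chapter VI]{To}. The class $\bar\nu$ does not lie in the image $\{0,\eta\sigma\}$ of the classical $J$-homomorphism, so it is represented by a framing of $\Sigma^8$. Thus $\phi(x_*\tilde\nu)=1$. For dimension reasons $b(x_*\tilde\nu)=0$, so $x_*\tilde\nu=\omega$.
\end{proof}

Regard $\Z_2$ as a subgroup of $\Q/\Z$, and use \eqref{eq:ses} to extend $\phi$ to a homomorphism $\Ot_8(B_2^{TOP};K_4)\to\Q/\Z$. For a closed $8$-manifold $M$ with a $2$-structure $s$, put
\[
q_s(x)=\phi[M,s,x],\qquad x\in H^3(M;\Z_4).
\]
For a $4$-structure $s$, the function $q_s$ is that of the underlying $2$-structure.

\begin{prop}\label{prop:q}
The extension of $\phi$ can be chosen so that the following hold.
\begin{enumerate}
\item Let $W^9$ be spin, let $s$ be a $2$-structure on $\partial W$ with obstruction $w\in H^4(W,\partial W;\Z_2)$, and let $x\in H^3(W;\Z_4)$. Then $q_s(x|_{\partial W})=\langle wSq^2x,[W]\rangle$.
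\item $q_{s+y}=q_s+b(y,\cdot)$.
\item $q_s$ takes values in $\Z_2$ and satisfies \eqref{eq:q}.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:seq} to $B_2^{TOP}\to B^{TOP}$. By naturality, the generator of $H_5(K_4;\Z_2)$ maps to $\omega$. This gives (1). Part (2) is the case $W=M\times I$.

The expression $q_s(x+x')-q_s(x)-q_s(x')$ defines a homomorphism on $\Ot_8(B_2^{TOP};K_4\wedge K_4)$. By Lemmas \ref{lem:seq} and \ref{lem:spin}(1), it is a universal multiple of $b(x,x')$. For a smooth $4$-structure, the definition of $\phi$ and (2) give
\[
q_s(x+x')=q_{s+x'}(x)+q_s(x')=q_s(x)+q_s(x')+b(x,x').
\]
Taking $M=SU(3)$ shows that the multiple is $1$.

Next, $q_s(iy)-b(y,y)$ defines a homomorphism on $\Ot_8(B_2^{TOP};K_2)$. It vanishes on a smooth framed manifold if $y=\rho x$, since then $q_s(iy)=q_s(2x)=b(y,y)$. By Lemma \ref{lem:spin}(2) it vanishes on all of $\pi_8^s(K_2)$. By Lemma \ref{lem:seq} it therefore equals $c\langle\ks\,Sq^1y,[M]\rangle$ for some $c\in\Z_2$. Add $c\langle\ks\,\beta x,[M]\rangle$ to $\phi[M,s,x]$. This gives another extension of $\phi$, and as $\rho\beta(iy)=Sq^1y$, it satisfies $q_s(iy)=b(y,y)$. Finally $2q_s(x)=q_s(i\rho x)-b(x,x)=0$.
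\end{proof}

For $2$-connected $M$ we now define
\[
Q(M)=\{(z_s,q_s)\mid s\text{ is a $2$-structure on }M\}.
\]
Fix once and for all a retraction $\varepsilon$ of the finitely generated group $\Omega_8(B_4^O)$ onto its torsion subgroup $\Theta_8$. The marking of a smooth $M$ is
\[
\{(z_s,q_s,\varepsilon[M,s])\mid s\text{ is a $4$-structure on }M\}.
\]
By Proposition \ref{prop:q} and the definition of $\phi$, these are orbits of the kind required in Section \ref{sec:1}.

\begin{prop}\label{prop:twist}
The topological structure set of a closed $2$-connected $8$-manifold $M$ consists of one homotopy equivalence $f_u:M_u\to M$ for each $u\in H$. The map $f_u$ identifies $\I(M_u)$ with $\I(M)^u$.
\end{prop}

\begin{proof}
By simply connected surgery, the structure set is $[M\setminus pt,G/TOP]=H^4(M)$. The normal invariant of $f_u$ lifts to the $3$-connected cover $Y$ of $G/TOP$, and $u$ is the pullback of a generator of $H^4(Y)$, also called $u$. The Whitney sum map $B^{TOP}\times Y\to B^{TOP}$ pulls $p$ back to $p+12u$, and $\ks$ back to $\ks+\rho u$. This gives the formulas for $p$ and $\kappa$.

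The sum map lies over $B^G$, so it lifts to a map $B_2^{TOP}\times Y\to B_2^{TOP}$ over $B_2^G$. The lift pulls the universal half $h$ of $p$ back to $h+6u$, because $H^4$ of its domain is torsion-free. Thus a $2$-structure $s$ on $M$ gives a $2$-structure $s'$ on $M_u$ with $z_{s'}=z_s+6u$.

The equivalence of Spivak fibrations covering $f_u$ respects the Pontryagin--Thom collapse maps. Hence $[M,s,x]$ and $[M_u,s',f_u^*x]$ agree in $\Ot_8(B_2^G;K_4)$. The torsion of $\pi_4B_2^{TOP}$ injects into $\pi_4B_2^G$, so by \eqref{eq:ses} the map $\Ot_8(B_2^{TOP};K_4)\to\Ot_8(B_2^G;K_4)$ is injective. Therefore $q_{s'}=q_s$.
\end{proof}

\section{The classification of topological manifolds and their homotopy types}\label{sec:4}

Call a closed $2$-connected $8$-manifold \emph{reduced} if it is PL, or if its system is of the second kind. We work in the category $C=PL$ in the first case and $C=TOP$ in the second. A complement $F$ of $TH$ in $H$ is \emph{admissible} if $M$ is PL or $F\subset\ker k$. Admissible complements exist, since $k$ is nonzero on $TH$.

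We begin by splitting off the free part of $H$, as in \cite{Ish}. The point of the following lemma is its last assertion.

\begin{lem}\label{lem:split}
Let $M$ be reduced and $F$ admissible, and write $p=t+v$ with $t\in TH$, $v\in F$. Then $M=M_0\#N$, where $N$ is the $3$-connected PL manifold with invariants $(F,\lambda,v)$, and $M_0$ has invariants $A$, $TH$, $t$, $b$ and the restriction of $\kappa$.

If $p\in2H$, then $Q(M)=\{(h+v/2,q)\mid(h,q)\in Q(M_0)\}$. If $t\in2TH$ and $v\notin2F$, the splitting can be chosen so that $Q(M_0)$ is any prescribed orbit.
\end{lem}

\begin{proof}
Identify $F$ with its Poincar\'e dual and choose a lift $j:F\to\pi_4(M)$. Theorem \ref{thm:emb} thickens the resulting wedge of $4$-spheres to a submanifold $N_j\subset M$. Its intersection form is unimodular, so its boundary is a sphere. Capping off the two sides gives $M=M_j\#N$. Since $F$ is admissible, $N$ has a PL structure, and Theorem \ref{thm:wall} identifies it. As $H^3(N;\Z_n)=0$, the assertion for $p\in2H$ follows from the bordism invariance of $q$.

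Suppose $t=2h$ and $v\notin2F$, and let $a\in A=\pi_3(M)$. Choose $g:F\to A/2A$ with $g(v)=a$, and put $j'(u)=j(u)+g(u)\circ\eta$. By Theorem \ref{thm:wall} there is a homeomorphism $N_j\to N_{j'}$ inducing the identity of $F$. Use it to glue $N_j\times0$ to $N_{j'}\times1$ in $M\times I$. The result $W$ is a spin manifold with boundary $M_{j'}\#(-M_j)$. By the Mayer--Vietoris sequence, restriction to $M\times\frac12$ is an isomorphism on $H^3(-;\Z_4)$ and on $H^4(-;\Z)$.

Form a complex $Z$ by removing an open disc from $S^1\times S^4$ and attaching the resulting boundary to $S^3$ by $\eta$. The relation $j'(v)=j(v)+a\eta$ gives a map $Z\to W$ that represents $a$ on $S^3$ and crosses the gluing locus in a sphere representing $v$. Let $\zeta\in H_5(W)$ be the image of the fundamental class of $Z$. Collapsing $Z$ onto $S^3\cup_\eta e^5$ shows that $\langle Sq^2x,\zeta\rangle=\rho x(a)$ for $x\in A_4^*$.

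With a suitable orientation, $\zeta$ meets $M\times\frac12$ in the class $v$. So its dual $o\in H^4(W,\partial W)$ maps to $p_W-2h$. By \eqref{eq:o} and Proposition \ref{prop:q}(1), there are pairs $(h,q)\in Q(M_j)$ and $(h,q')\in Q(M_{j'})$ with
\[
q'(x)=q(x)+\rho x(a).
\]
Thus $Q(M_{j'})$ is the translate of $Q(M_j)$ by $a$. Every orbit contains a pair with first entry $h$, and any two functions satisfying \eqref{eq:q} differ by $x\mapsto\rho x(a)$ for some $a$. So every orbit occurs.
\end{proof}

\begin{prop}\label{prop:real}
Every system is the system of a manifold.
\end{prop}

\begin{proof}
By Proposition \ref{prop:twist} we may assume that $\kappa=0$ or that $\kappa$ is of the second kind. Taking connected sums with the manifolds of Theorem \ref{thm:wall}, we may also assume that $H$ is finite. Write $t\in H=H^4(K)$ for the prescribed class $p$.

We first find a closed spin $C$-manifold $M\to K$ with the prescribed characteristic numbers $b$ and, in the second kind, $k$ and $m$. For $\kappa=0$ this is Lemma \ref{lem:spin}(3).

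For the second kind we start from an example of Kronheimer, see \cite{Man}. Take the simply connected $4$-manifold with form $\langle1\rangle\oplus\langle-1\rangle$ and $\ks\ne0$. By \cite{Fr}, it has an orientation-reversing homeomorphism exchanging the two basis vectors. The mapping torus $Y$ is nonorientable and satisfies $Sq^1\ks=w_1\ks\ne0$ and $w_1^2=0$. The sum of the basis vectors extends to the Chern class of a complex line bundle $L$ over $Y$ with $w_2(L)=w_2(Y)$. The sphere bundle $S$ of $\det(TY)\oplus L\oplus\mathbb R$ is then a spin $8$-manifold, and $Sq^1\ks(S)\ne0$ because the bundle has a section. By duality, $\ks\,Sq^1y=y\,Sq^1\ks\ne0$ for some $y\in H^3(S;\Z_2)$.

Let $A[2]$ be the $2$-torsion subgroup $\{c\in A\mid 2c=0\}$. It is dual to $\Ext(A,\Z)/2$, so $k$ corresponds to an element $c\in A[2]$. The map $c\cdot y:S\to K$ realizes $k$. We correct $b$ by adding a smooth manifold. We correct $m$ by adding copies of $(\mathbb HP^2)_u$ with $u$ a generator, which has $\mathfrak P(\ks)=1$.

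In both cases, make $M\to K\times B^C$ $4$-connected by surgery. Then $M$ is $2$-connected, $H_3(M)=A$, and $v=p_M-t$ is primitive modulo torsion. In the second kind, $k_M(v)=\rho m-k(t)=0$. So $v$ is part of a basis of an admissible complement. The summand $M_0$ of Lemma \ref{lem:split} has the prescribed $A,t,b,\kappa$, and we can prescribe $Q(M_0)$ as well.
\end{proof}

For uniqueness we need a supply of closed $9$-manifolds and a way to produce $h$-cobordisms.

\begin{lem}\label{lem:nine}
Let $t\in H^4(K)$. For a closed smooth spin $9$-manifold $X$ with $f:X\to K$, put
\[
\Delta(X,f)=f_*\big((p_X-f^*t)\cap[X]\big)\in H_5(K)=A/2A.
\]
The values of $\Delta$ include the image of $A[2]$. If $t\notin2H^4(K)$, they include all of $A/2A$.
\end{lem}

\begin{proof}
Let $Gr$ be the Grassmannian of unoriented $2$-planes in $\mathbb R^6$, with tautological classes $u_1,u_2$. We have $w(Gr)=(1+u_1+u_2)^6/(1+u_1^2)$, so $Gr$ is spin. The class $u_2^4$ is dual to a point, and $u_2^3$ is dual to the Grassmannian $\mathbb RP^2$ of planes in $\mathbb R^3$. So $u_2^4$ and $u_1^2u_2^3$ are nonzero.

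Put $X=S^1\times Gr$, let $\tau$ generate $H^1(S^1;\Z_2)$, and set
\[
y=\tau u_2\in H^3(X;\Z_2),\qquad v=\beta u_2\in H^3(X;\Z).
\]
Then $\rho v=u_1u_2$, and
\[
w_4Sq^2y=Sq^4Sq^2y=\tau u_2^4\ne0,\qquad Sq^1y\,Sq^2v=y\,v^2=\tau u_1^2u_2^3\ne0.
\]
On the other hand $w_4Sq^2v=0$, as this class comes from $Gr$, and $Sq^1y\,Sq^2y=0$, as $\tau^2=0$.

For $c\in A[2]$ and $a\in A$, take $f=c\cdot y+a\cdot v$. Then $\rho f^*t=t(c)Sq^1y$, where $t(c)\in\Z_2$ is the duality pairing. For $x\in A_2^*$ we get
\[
\langle Sq^2x,\Delta\rangle=\big\langle(w_4+t(c)Sq^1y)\,Sq^2(x(c)y+x(a)v),[X]\big\rangle=x(c)+t(c)x(a).
\]
So $\Delta=c+t(c)a$. The values of $\Delta$ form a group, and both claims follow.
\end{proof}

The next lemma is a relative form of an argument of Kervaire and Milnor \cite[\S5]{KM}.

\begin{lem}\label{lem:hcob}
Let $W^9$ be a $2$-connected cobordism, relative to the boundary, between $2$-connected manifolds $M_0$ and $M_1$. Suppose that both groups $H_4(M_r)$ are finite, both maps $H_3(M_r)\to H_3(W)$ are isomorphisms, and $p_W$ is torsion. Suppose also that $W$ is smooth or PL, or that $\ks$ is nonzero on $H_4(M_0)$. Then surgeries on interior $4$-spheres turn $W$ into an $h$-cobordism.
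\end{lem}

\begin{proof}
We have $H_j(W,M_r)=0$ for $j\le3$, and $H_4(W)\to H_4(W,M_r)$ is onto with finite kernel. By duality it suffices to kill $D=H_4(W,M_0)$.

An element $\xi\in D$ lifts to a spherical class in $H_4(W)$, on which $p_W$ vanishes. After adding a class from $M_0$ if necessary, $\ks$ vanishes on it too. So $\xi$ is represented by an embedded $S^4\times D^5$. Let $W^-$ be its exterior and $W'$ the result of surgery. The hypotheses hold again for $W'$; for $p$, note that $H^4$ of the trace injects into $H^4(W)$.

Let $\ell$ and $\mu$ be the classes of $S^4\times*$ and $*\times S^4$. Then
\[
D=H_4(W^-,M_0)/\mu,\qquad D':=H_4(W',M_0)=H_4(W^-,M_0)/\ell,
\]
and so $D'/\mu\cong D/\xi$.

If $\xi$ generates an infinite cyclic summand, duality gives a class in $H_5(W,M_0)$ that meets it algebraically once. Then $\mu=0$ and $D'=D/\xi$. Thus we can make $D$ finite without changing its torsion.

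Now let $\xi\ne0$ have finite order. The kernel of $H_4(S^4\times S^4;\Q)\to H_4(W^-;\Q)$ is isotropic and contains an element $n\ell+n'\mu$ with $n\ne0$. So the kernel is $\Q\ell$, and $\mu$ has infinite order in $D'$. The torsion of $D'$ therefore injects into $D/\xi$, and is smaller than that of $D$. Induction completes the proof.
\end{proof}

\begin{prop}\label{prop:unique}
Let $M_0,M_1$ be reduced. Every isomorphism $\theta:\I(M_0)\to\I(M_1)$ is induced by a $C$-homeomorphism. If the manifolds are PL and have $4$-structures $s_0,s_1$ with $\theta(z_{s_0},q_{s_0})=(z_{s_1},q_{s_1})$, the homeomorphism can be chosen to carry $s_0$ to $s_1$.
\end{prop}

\begin{proof}
Split both manifolds by Lemma \ref{lem:split}, using an admissible $F$ and its image $\theta F$. By the last assertion of that lemma, the splittings can be chosen so that $\theta$ restricts to an isomorphism between the systems of the summands with finite $H^4$. Theorem \ref{thm:wall} handles the $3$-connected summands, which carry at most one $4$-structure. So we may assume that $H$ is finite. Identify the two systems by $\theta$. Let $f_r:M_r\to K$ induce the identity of $A$, and write $p=f_r^*t$.

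\emph{Step 1: a bordism.} The two pairs $(M_r,f_r)$ have the same reduced spin bordism class. In the PL case this is Lemma \ref{lem:spin}(3). In the second kind, apply Lemma \ref{lem:seq} to $B^O\to B^{TOP}$. The image $f_{r*}(\ks\cap[M_r])\in H_4(K;\Z_2)$ is determined by $k$. So the difference of the two classes comes from smooth bordism, and it vanishes because it has $b=0$. The classes of $M_0$ and $M_1$ in $\Omega_8(B^C)$ agree by Lemma \ref{lem:point}. Hence there is a spin $C$-bordism $f:W\to K$ between the two pairs.

\emph{Step 2: the obstruction in $H_5(K)$.} Choose a cocycle $\hat t$ representing $t$, and a cochain $e$ on $\partial W$ with $P+\delta e=f^*\hat t$. If $t\in2H$, take $\hat t=2\hat h$, and choose $e$ to represent $2$-structures on $M_0$ and $M_1$ with the same pair $(h,q)$. If $4$-structures are given, take $\hat t=4\hat z$ and let $e$ represent them. Let $o$ be the class \eqref{eq:o}, and put
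\[
\Delta=f_*(o\cap[W])\in A/2A.
\]
If $t\in2H$, Proposition \ref{prop:q}(1) gives $\rho x(\Delta)=q(x)-q(x)=0$ for all $x\in A_4^*$. The subgroup $\rho A_4^*$ is the annihilator of $A[2]$, so $\Delta$ lies in the image of $A[2]$. Whether or not $t\in2H$, Lemma \ref{lem:nine} now lets us add a closed manifold to $W$ so that $\Delta=0$.

\emph{Step 3: removing $o$.} Make $W\to K\times B^C$ $4$-connected by interior surgery. This does not change $\Delta$, since $o$ extends over the trace. By \eqref{eq:wh}, the class $\zeta=o\cap[W]$ is represented by a $5$-sphere. There is also a class $\alpha\in\pi_4(W)$ with $\langle p_W,\alpha\rangle=1$. Then $\langle o,\alpha\rangle=1$, so $\alpha\cdot\zeta=\pm1$.

The map $\alpha\vee\zeta:S^4\vee S^5\to W$ is $2$-connected, so Theorem \ref{thm:emb} thickens it to a submanifold $V$. The intersection pairing of $V$ is unimodular, and hence $\partial V$ is a sphere. Replace $V$ by a disc, and extend $f$ over the disc. Since $\zeta$ is carried by $V$, the class $o$ vanishes on $(W\setminus\operatorname{int}V,\partial W)$. So the new bordism has $o=0$. In other words, $e$ extends to a solution of $P+\delta e=f^*\hat t$ on all of it.

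\emph{Step 4.} The new bordism has $p=f^*t$ torsion and satisfies the hypotheses of Lemma \ref{lem:hcob}. Both $f$ and the solution $e$ extend over the traces of the surgeries in that lemma, as these have only $5$-handles. The $h$-cobordism theorem now gives a $C$-homeomorphism that commutes with the maps $f_r$ up to homotopy and respects the given $4$-structures. It induces $\theta$, because $H=f_r^*H^4(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
By Propositions \ref{prop:real} and \ref{prop:unique}, for (2) it remains to realize an isomorphism $\theta:\I(M)\to\I(M')$ between systems of the first kind. Choose $u$ with $\rho u=\kappa$. Then $M_u$ and $M'_{\theta u}$ have $\ks=0$, so they admit PL structures. By Propositions \ref{prop:twist} and \ref{prop:unique}, $\theta$ is induced by a homeomorphism $g:M_u\to M'_{\theta u}$. By the composition formula for normal invariants, $f'_{\theta u}\,g\,f_u^{-1}:M\to M'$ represents $\theta u-\theta u=0$ in the structure set of $M'$. It is therefore homotopic to a homeomorphism.

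Part (1) follows from (2) and Proposition \ref{prop:twist}.
\end{proof}

\section{The classification of smooth manifolds}\label{sec:5}

We first show that $\Sigma^8$ is absorbed whenever $p$ is not divisible by $4$, even if $p$ is a torsion class.

\begin{lem}\label{lem:absorb}
Let $M$ be a closed smooth $2$-connected $8$-manifold with $p\notin4H$. There is a diffeomorphism $M\to M\#\Sigma^8$ inducing the identity of $A$ and of $H$.
\end{lem}

\begin{proof}
Let $\iota$ be the fundamental class of $K_4$, and let $B$ be the fibre of
\[
p-2\beta\iota:B^O\times K_4\to K(\Z,4).
\]
Then $B$ is $2$-connected and $\pi_3B=\Z_4$. We claim that $\Sigma^8$ bounds a $B$-manifold.

The fibre of $B\to B^O$ is $K(E,3)$, where $E=\Z\{e_1,e_2\}/(2e_1-4e_2)$. The natural map $B_0^O\to B$ induces the map $e_1:K_0\to K(E,3)$ on the fibres over $B^O$. A framed manifold with a map to the fibre is a $B$-manifold, so we get a homomorphism $j:\pi_8^s(K(E,3))\to\Omega_8(B)$. The composite $j\,e_{1*}$ factors through the torsion subgroup $\Theta_8$ of $\Omega_8(B_0^O)$, and the resulting map $\pi_8^s(K_0)\to\Theta_8$ is given by $q$.

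Let $\alpha=[SU(3),y]\in\pi_8^s(K_0)$, where $y$ generates $H^3(SU(3))$. Since $q(2y)=b(y,y)=1$, we have $j(2e_1)_*\alpha=[\Sigma^8]$. On the other hand, the reduced class $[SU(3),4y]\in\pi_8^s(K_0)$ has $b=0$ and $q=0$. It is therefore zero, by Lemma \ref{lem:omega}. Hence
\[
[\Sigma^8]=j(2e_1)_*\alpha=j(4e_2)_*\alpha=j\,e_{2*}[SU(3),4y]=0.
\]
This proves the claim. Let $V$ be a $B$-manifold with boundary $\Sigma^8$.

Since $p\notin4H$, it takes the value $2$ on some class in $H_4(M;\Z_4)$. Every such class is carried by a map from $Y=S^3\cup_4e^4$, because $\pi_3M\cong H_3M$ and $\pi_4M\to H_4M$ is onto. By Theorem \ref{thm:emb} we obtain a submanifold $T\subset M$ with $T\simeq Y$ and $p_T=2\in H^4(Y)=\Z_4$. So $T$ has a $B$-structure that induces an isomorphism on $\pi_3$.

The boundary connected sum of $T\times I$ and $V$ is a $B$-bordism from $T$ to $T\#\Sigma^8$, relative to the boundary. Make its map to $B$ $4$-connected and apply Lemma \ref{lem:hcob}. We obtain a diffeomorphism $T\to T\#\Sigma^8$ that is the identity on the boundary, and we extend it by the identity over the rest of $M$. Its effect on $H_r(M)$ differs from the identity by a map that factors through a homomorphism $H_r(T,\partial T)\to H_r(T)$. Now $H_3(T,\partial T)=0$ and $H_4(T)=0$. So it acts as the identity on $H_3$ and $H_4$, and by duality on $H^4$.
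\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $M$ be PL. Since $PL/O$ is $6$-connected and $M\setminus D^8$ has homotopy dimension at most $5$, the latter has a unique smoothing up to concordance. By \cite{EK}, its boundary is the standard sphere exactly when $\lambda(p,p)\equiv\sign\lambda\bmod224$. So this congruence is the condition for $M$ to be smoothable, and any two smoothings differ by an element of $\Theta_8$.

Suppose a marking is prescribed, and let $(z,q,\varepsilon)$ belong to it. A $2$-structure with pair $(2z,q)$ can be represented by a cochain $e$ with $P+\delta e=4\hat z$. So it lifts to a $4$-structure $s$ with $(z_s,q_s)=(z,q)$. Adding $\Sigma^8$ changes $\varepsilon[M,s]$ and nothing else. Thus every marking occurs.

Finally, let $\theta$ be an isomorphism between the marked systems of $M$ and $M'$. It is induced by a PL homeomorphism, and hence by a diffeomorphism $M\#\Sigma\to M'$ for some $\Sigma\in\Theta_8$. If $p\notin4H$, Lemma \ref{lem:absorb} removes $\Sigma$. If $p\in4H$, choose $4$-structures $s,s'$ whose triples correspond under $\theta$. By Proposition \ref{prop:unique}, the PL homeomorphism can be chosen to carry $s$ to $s'$. Then $[M',s']=[M,s]+[\Sigma]$ in $\Omega_8(B_4^O)$. Since $\varepsilon[M',s']=\varepsilon[M,s]$, the sphere $\Sigma$ is standard.
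\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inertia}]
Part (1) is Lemma \ref{lem:absorb}. If $(z,q,\varepsilon)$ lies in the marking of $M$, then $(z,q,\varepsilon+1)$ lies in that of $M\#\Sigma^8$. So (2) follows from \eqref{eq:mark} and Theorem \ref{thm:main}(3).

For (3), let $p\in4H$ and note that $\beta$ vanishes on $A_4^*$. If some $x$ has $b(x,\cdot)=0$ and $q(x)=1$, apply (2) with the identity automorphism. Otherwise $b(y,y)=q(iy)=0$ for all $y$, and $q$ descends to a nonsingular quadratic form on $A_2^*/\rad b$. The Arf invariants of $q+b(x,\cdot)$ and $q$ differ by $q(x)$. So no automorphism as in (2) exists.
\end{proof}

\section{Further discussions}\label{sec:6}

We first make the classification explicit for $A=\Z^g$ and $H=0$. Modulo $\Sigma^8$, this case belongs to the setting of \cite{Ish}. As in \cite{W18}, let $M_{1,0}$ be the nontrivial $S^3$-bundle over $S^5$ that has a section. It has $b=0$ and is not homotopy equivalent to $S^3\times S^5$, so it has $q\ne0$. Let $U$ be a smooth manifold with $A=\Z^2$, $H=0$ and $b$ hyperbolic.

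\begin{cor}
A closed $1$-connected topological $8$-manifold with the homology of $\#_g(S^3\times S^5)$ is homeomorphic to the connected sum of copies of $S^3\times S^5$ with exactly one of
\[
\#_rSU(3)\ \ (1\le r\le g),\qquad\#_jU\ \ (0\le2j\le g),\qquad(\#_jU)\#M_{1,0}\ \ (0\le2j<g).
\]
These manifolds have distinct homotopy types. Up to diffeomorphism, those in the second family have two smooth structures and the others have one. So there are $2g+1$ homeomorphism classes and $2g+2+\lfloor g/2\rfloor$ diffeomorphism classes.
\end{cor}

\begin{proof}
Since $H=0$, the system reduces to $b$ and the restriction of $q$ to $\rho^{-1}(\rad b)$. If $b$ is alternating, of rank $2j$, this restriction is a linear functional on $\rad b$. Up to isomorphism it only matters whether the functional is zero. This gives the last two families.

Otherwise $b$ is diagonal in some basis $x_1,\dots,x_g$ of $\Hom(A,\Z)$, with $b(x_l,x_l)=1$ exactly for $l\le r$. For $l>r$, replacing $x_l$ by $x_l+2x_1$ changes $q(x_l)$. So we can make all these values zero, which gives the first family. The remaining assertions follow from Theorem \ref{thm:main}(1) and Corollary \ref{cor:inertia}(3).
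\end{proof}

For $g=1$ these are the three topological and four smooth manifolds of \cite{W18}.

Torsion produces new behaviour even in the smallest cases. For $A=H=\Z_2$ there are two choices of $p$, two of $b$ and four of $\kappa$, and $Q$ is forced. So there are $16$ topological manifolds. Four of them are smoothable, and the two of these with $p=0$ have two smooth structures each, giving $6$ smooth manifolds.

For $A=H=\Z_4$, consider the smooth manifolds with $p=0$, $b=0$ and $q\ne0$. Take $z=0$ in Corollary \ref{cor:inertia}(2). If $q(x)=1$, then $\beta x\ne0$, and no automorphism carries $0$ to $\beta x$. So these manifolds do not absorb $\Sigma^8$, and the hypothesis on $A$ in Corollary \ref{cor:inertia}(3) cannot be dropped.

\begin{rmk}
Theorem \ref{thm:main}(1) covers the homotopy types that contain a manifold. We do not classify the $2$-connected $8$-dimensional Poincar\'e complexes that contain none, such as $X_{0,1}$ and $X_{1,1}$ of \cite{W18}. For results on these, see \cite{W24}.
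\end{rmk}

\end{document}
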